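\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Ric{Ric}
\DeclareMathOperator\scal{scal}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\X{\mathcal X}
\newcommand\Y{\mathcal Y}
\newcommand\I{\mathcal I}
\newcommand\E{\mathcal E}

\begin{document}

\title{Complete affine hyperspheres with Einstein metric\\ or constant scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two intrinsic conditions on a complete hyperbolic affine hypersphere in $\R^n$. Suppose first that its asymptotic cone is smooth near at least one boundary point. We prove that the affine metric is Einstein if and only if the cone is an orthant or an irreducible symmetric cone. In particular, the Einstein condition then forces the cubic form to be parallel. Constant scalar curvature, in contrast, does not even force homogeneity. For every $n \geq 10$ we construct complete algebraic affine hyperspheres with constant Pick invariant whose Ricci eigenvalues are not constant. They are level surfaces of the Koecher--Vinberg characteristic function of their cones. Hence Sasaki's theorem, that these level surfaces are affine hyperspheres if the cone is homogeneous, has no converse.
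\end{abstract}

\section{Introduction}

A complete locally strongly convex affine hypersphere is an ellipsoid, a paraboloid, or of hyperbolic type. Up to homothety, the hyperbolic ones correspond bijectively to the regular convex cones, to whose boundaries they are asymptotic \cite{Calabi,CY77,CY86,LSZH}. A basic problem is to determine what curvature conditions on the hypersphere say about the cone.

For parallel cubic form the answer is known. The classification is due to Hu, Li and Vrancken \cite{HLV11}. Hildebrand \cite{H12} identified its members with the hyperspheres of symmetric cones, and extended it to all signatures by means of Jordan algebras. The irreducible members have Einstein metrics, and all members have constant scalar curvature. In this paper we ask how much of the algebraic structure can be recovered from either of these two properties.

Locally strongly convex hyperspheres of constant sectional curvature were classified in \cite{VLS}. Einstein hyperspheres in $\R^5$ have constant sectional curvature \cite{HLV17}, and those with parallel Ricci tensor in $\R^4$ and $\R^5$ are listed in \cite{CHMV}. In higher dimension the classification of Einstein hyperspheres is recorded as an open problem in \cite{CHMV}. We solve it for complete hyperspheres of every dimension, provided that the boundary of the cone is smooth near one point. The cone must then be an orthant or an irreducible symmetric cone (Theorem \ref{th_einstein}). The hypothesis holds for every semi-algebraic cone, and so for all homogeneous, polyhedral, spectrahedral and hyperbolicity cones. We do not settle the problem for incomplete hyperspheres, or when the cone and its dual both have nowhere smooth boundary.

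On an affine hypersphere the scalar curvature is constant if and only if the Pick invariant is. This is the affine counterpart of the hypothesis in Chern's conjecture on closed minimal hypersurfaces of spheres, whose strong form predicts constant principal curvatures \cite{GT}. Homogeneous cones give examples, and we know of no others in the literature. We show that the affine analog of this prediction is false. In every $\R^n$, $n \geq 10$, there are complete hyperbolic affine hyperspheres with constant Pick invariant whose Ricci eigenvalues are not constant (Theorem \ref{th_scalar}). The examples are not Calabi products, their cohomogeneity can be arbitrarily large, and for each $n \geq 20$ there are uncountably many. The smallest one is
\begin{equation} \label{ten}
\Delta_3^3\,(\Delta_2^2-\delta^2\Delta_1^2)^2 = \Delta_1\Delta_2^3, \qquad |\delta| < \Delta_2/\Delta_1,
\end{equation}
where $\delta \in \R$ and the $\Delta_i$ are the leading principal minors of a positive definite complex Hermitian $3 \times 3$ matrix. Explicit non-homogeneous complete hyperspheres were obtained earlier in $\R^3$ and $\R^4$ from ordinary differential equations \cite{H13,VOCH}.

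The same cones answer a second question. Sasaki \cite{Sasaki} proved that the level surfaces of the characteristic function of a homogeneous cone are affine hyperspheres, see also \cite{Fox}. Vinberg \cite{Vinberg} proved that the duality maps of a homogeneous cone and of its dual are mutually inverse, which fails for general cones \cite{TX}. Our cones have both properties, so these do not characterize homogeneity, even jointly.

The proof of Theorem \ref{th_einstein} rescales the cone at a face, in the manner of Benz\'ecri \cite{Benzecri}. The limit is a Siegel cone in the sense of \cite{Vinberg,Rothaus}, on which the Einstein equation produces a Jordan algebra. To return from the limit to the original cone we sweep out the extreme rays by quadrics. This idea is adapted from Zak's work on Severi varieties \cite{Zak}, and a related projective rigidity theorem is in \cite{HY}. The cones of Theorem \ref{th_scalar} arise from an orthant by a Siegel extension, dualization, and a second Siegel extension. They were suggested by the explicit Laplace integrals on non-homogeneous cones in \cite{LM,Ishi}.

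Sections \ref{sec_pot} and \ref{sec_Jordan} collect background on potentials and on Jordan algebras. Section \ref{sec_einstein} treats the Einstein condition. Section \ref{sec_scalar} contains the examples and depends only on Section \ref{sec_pot}.

\section{A description of hyperbolic affine hyperspheres} \label{sec_pot}

Let $V$ be a real vector space of dimension $n \geq 3$ with a volume form. A cone $\Omega \subset V$ is {\sl regular} if it is nonempty, open and convex, and its closure contains no line. Its dual $\Omega^*$ consists of the functionals which are positive on $\bar\Omega \setminus \{0\}$. Convergence of cones means Hausdorff convergence of their closures on the unit sphere. Smooth means $C^\infty$.

\begin{theorem} \label{th_CY}
Let $\Omega$ be a regular cone.

i) {\rm \cite{CY77,CY86,Sasaki,Fox}} There is a unique smooth function $F$ on $\Omega$, the {\sl canonical potential}, such that
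\[ F'' \succ 0, \quad \det F'' = e^{2F}, \quad F(\lambda p) = F(p) - n\log\lambda, \quad F \to +\infty \mbox{ at } \partial\Omega. \]
Its level surfaces are complete hyperbolic affine hyperspheres asymptotic to $\partial\Omega$. Every complete hyperbolic affine hypersphere centered at the origin arises in this way.

ii) {\rm \cite{Fox}} The map $-F'$ is an isometry between the Hessian metrics of the canonical potentials of $\Omega$ and $\Omega^*$, and it takes level surfaces to level surfaces.

iii) {\rm \cite[Section 3]{BH}} If regular cones converge to $\Omega$, then their canonical potentials converge to $F$ together with all derivatives.
\end{theorem}

By uniqueness, $F \circ L = F - \log|\det L|$ for every linear automorphism $L$ of $\Omega$. Put $g = F''$ and define the difference tensor $K_uv = K(u,v)$ by $g(K(u,v),w) = -\frac12F'''(u,v,w)$. We write $T[u]$ for $T(u,\dots,u)$.

We use the following facts from \cite[Section 2]{H12}. If $f$ is logarithmically homogeneous, $f'' \succ 0$, and $\hat D$ is the Levi-Civita connection of $f''$, then $\hat Df'''$ is totally symmetric, and
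\begin{equation} \label{Df}
\hat Df' = 0, \qquad (\hat Df''')[u] = f''''[u] - \tfrac32|f'''(u,u,\cdot)|^2.
\end{equation}
Moreover, $(\Omega,g)$ is the Riemannian product of a line, which is the radial direction, and a level surface $M$ of $F$. We have $g|_M = nh$, where $h$ is the affine metric normalized to affine mean curvature $-1$. The Pick invariant of $M$ is $J = 1 + \frac{\scal_h}{(n-1)(n-2)}$.

\begin{lemma} \label{lem_Ric}
The metric $g$ satisfies $\Ric(u,u) = \tr K_u^2 - g(u,u)$. In particular, $\scal_h = n(|K|^2 - n)$.
\end{lemma}

\begin{proof}
A Hessian metric has curvature $R(u,v) = -[K_u,K_v]$, so $\Ric(u,u) = \tr K_u^2 - \tr K_{K(u,u)}$. Differentiating $\det F'' = e^{2F}$ gives $\tr K_v = -F'(v) = g(p,v)$ at the point $p$. Finally, $g(p,K(u,u)) = -\frac12F'''(p,u,u) = g(u,u)$ by homogeneity.
\end{proof}

Thus $h$ is Einstein if and only if there is a constant $\kappa$ with
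\begin{equation} \label{einstein}
\tr K_u^2 - g(u,u) = -\kappa\left(g(u,u) - \tfrac1n F'(u)^2\right)
\end{equation}
on $\Omega$. We then call $\Omega$ an {\sl Einstein cone} with constant $\kappa$. By Theorem \ref{th_CY}, linear images, duals and regular limits of such cones are Einstein with the same constant.

\begin{lemma} \label{lem_extreme}
An Einstein cone with $\kappa = 0$ is an orthant. An Einstein cone with the same constant as the Lorentz cone in $V$ is a Lorentz cone.
\end{lemma}

\begin{proof}
The difference tensor $K_M$ and the curvature of $h$ obey Calabi's identity \cite{Calabi,LSZH}
\[ \tfrac12\Delta|K_M|^2 = |\hat\nabla K_M|^2 + |R|^2 + |\Ric|^2 + n\scal_h. \]
If $\kappa = 0$, then $\scal_h = 0$ and $|K_M|^2$ is constant. Hence $h$ is flat, and $M$ is equivalent to $x_1\cdots x_n = 1$ by \cite{VLS}. In the second case $J = 0$, and $M$ is a quadric by the Pick--Berwald theorem.
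\end{proof}

\section{Jordan algebras} \label{sec_Jordan}

The facts in this section are classical, and our general reference is \cite{FK}. Let $S_m$ be the space of real symmetric $m \times m$ matrices. A subspace $E \subset S_m$ which contains $I$ and is closed under squaring is a Euclidean Jordan algebra, with multiplication $L_YY' = \frac12(YY'+Y'Y)$. Write its rank as $r-1$. Let $c_1,\dots,c_{r-1}$ be a Jordan frame, $e_i$ the matrix rank of $c_i$, and $d_{ij}$ the dimensions of the off-diagonal Peirce spaces. For $Y = \sum\lambda_ic_i$ we have
\begin{equation} \label{peirce}
\tr L_Y^2 = \sum_i\lambda_i^2 + \frac14\sum_{i<j}d_{ij}(\lambda_i+\lambda_j)^2.
\end{equation}
The algebra is simple if and only if all $d_{ij}$ are positive. Then the $d_{ij}$ have a common value $d$ and the $e_i$ have a common value $e$.

The representations of the simple algebras are known \cite{Clerc}. In rank 2 they are Clifford modules. In higher rank they are sums of copies of the defining representation and its conjugate, and the Albert algebra has none. Consequently, if $r \geq 3$ and $e = d$, then $E$ is the algebra of Hermitian matrices acting on $\mathbb F^{r-1}$. Here $\mathbb F = \R,\C,\mathbb H$, or $\mathbb F = \mathbb O$ and $r = 3$, and $d = \dim\mathbb F$. We call these subalgebras {\sl standard}. We also call $E = \R I$ standard, with $r = 2$ and $d = m$. In all cases $m = d(r-1)$. An injective linear map $H: N \to S_m$ is standard if its image is congruent to a standard subalgebra.

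Let $H$ be standard with $r \geq 3$, and let $\Phi = \{y \in N \,|\, H(y) \succeq 0\}$. Let $y$ generate an extreme ray of $\Phi$, and put $Z_y = \ker H(y)$. The Peirce decomposition gives the following.
\begin{itemize}
\item[(J1)] The extreme rays of $\Phi$ form a manifold of dimension $m-d$, and $\dim Z_y = m-d$.
\item[(J2)] The cone over this manifold has at $y$ the tangent space $\{y' \,|\, H(y')|_{Z_y \times Z_y} = 0\}$.
\item[(J3)] If $H(y')Z_y = 0$, then $y' \in \R y$.
\item[(J4)] The smallest face containing two distinct extreme rays $x,y$ is a Lorentz cone of dimension $d+2$, and $\dim(Z_x \cap Z_y) = m-2d$.
\end{itemize}

\begin{definition}
Let $\Phi^\circ \subset N$ be a regular cone, and let $H: N \to S_m$ be linear and positive definite on $\Phi^\circ$. The associated {\sl Siegel cone} is
\[ S(\Phi^\circ,H) = \{(y,w,t) \in \Phi^\circ \times \R^m \times \R \,|\, t > w^TH(y)^{-1}w\}. \]
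\end{definition}

If $H$ is standard and $\Phi^\circ = \{H \succ 0\}$, then the Siegel cone is an irreducible symmetric cone $\Sigma$ of rank $r$ and dimension $r(1+\frac m2)$. For $r = 2$ it is a Lorentz cone. The functionals
\begin{equation} \label{paraboloid}
(y,w,t) \mapsto t + 2a^Tw + a^TH(y)a, \qquad a \in \R^m,
\end{equation}
span the dual space and form an open part of the manifold $\E(\Sigma^*)$ of extreme rays of $\Sigma^*$. For $r \geq 3$, the manifolds $\E(\Sigma)$ and $\E(\Sigma^*)$ are the points and the hyperplanes of the projective space $\mathbb FP^{r-1}$, where incidence means that the pairing vanishes. Any two points lie on a common hyperplane.

\section{Einstein hyperspheres} \label{sec_einstein}

\subsection{Jordan algebras defined by Siegel cones}

\begin{lemma} \label{lem_siegel}
Let $S(\Phi^\circ,H)$ be an Einstein cone with $\kappa \neq 0$. Then $m \geq 1$, the map $H$ is standard, and $\Phi^\circ = \{H \succ 0\}$.
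\end{lemma}

\begin{proof}
Put $\tau = t - w^TH(y)^{-1}w$, $\gamma = 1+\frac m2$ and $\nu = n-\gamma$. The cone has the automorphisms
\[ (y,w,t) \mapsto (y,\,w+H(y)a,\,t+2a^Tw+a^TH(y)a), \qquad (y,w,t) \mapsto (y,\mu w,\mu^2t), \]
with determinants $1$ and $\mu^{2\gamma}$. Hence $F = G(y) - \gamma\log\tau$, where $G'' \succ 0$ and $G \to +\infty$ at $\partial\Phi^\circ$.

Fix $y$ and choose coordinates on $\R^m$ with $H(y) = I$. At the point $(y,0,1)$, Taylor expansion in the direction $u = (Y,w,\theta)$ gives
\begin{align*}
g(u,u) &= G''[Y] + 2\gamma|w|^2 + \gamma\theta^2, \\
g(K(u,u),u) &= -\tfrac12G'''[Y] + 3\gamma\, w^T(\theta I+H(Y))w + \gamma\theta^3.
\end{align*}
For $u = (Y,0,\theta)$ we obtain $K_u = \diag(K^G_Y,\frac12(\theta I+H(Y)),\theta)$, where $K^G$ is the difference tensor of $G$. So \eqref{einstein} becomes
\begin{multline} \label{block}
\tr(K^G_Y)^2 + \tfrac14\tr(\theta I+H(Y))^2 + \theta^2 \\
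= (1-\kappa)(G''[Y]+\gamma\theta^2) + \tfrac\kappa n(G'(Y)-\gamma\theta)^2.
\end{multline}
The coefficient of $\theta^2$ yields $4\kappa\gamma\nu = mn$, so $m \geq 1$. The coefficient of $\theta$ then yields $G'(Y) = -\frac\nu m\tr(H(y)^{-1}H(Y))$. This holds for every $y$, and therefore
\[ G = \tfrac\nu m f + const, \qquad f = -\log\det H. \]
It follows that $H$ is injective and that $\det H$ vanishes on $\partial\Phi^\circ$. Thus $\Phi^\circ = \{H \succ 0\}$.

Identify $N$ with $E = H(N) \ni I$. The Monge--Amp\`ere equation for $F$ reads $\det G'' = const\cdot e^{2G}\det H$. Hence the trace $(\log\det f'')'$ of $f'''$ is a constant multiple of $f'$. By \eqref{Df} it is parallel, so $\hat Df'''$ is traceless. Let $\pi: S_m \to E$ be the orthogonal projection. At the point $I$, formula \eqref{Df} gives
\[ (\hat Df''')[Y] = 6\tr Y^4 - 6|\pi(Y^2)|^2 = 6|Y^2-\pi(Y^2)|^2. \]
This quartic form on $E$ is harmonic and nonnegative, so it vanishes. Therefore $E$ is a Jordan algebra, and $K^G_Y = L_Y$.

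If $E$ has rank 1 we are done. Otherwise put $\theta = 0$ and $Y = \sum\lambda_ic_i$ in \eqref{block}. By \eqref{peirce}, the coefficient of $\lambda_i\lambda_j$ gives $d_{ij} = \nu e_ie_j/(\gamma m) > 0$. So $E$ is simple. With $m = (r-1)e$ and $\nu = \dim E + \frac m2$, the same relation becomes
\[ d\left(1+\tfrac{(r-1)e}2\right) = e\left(1+\tfrac{(r-2)d}2+\tfrac e2\right). \]
This is $(d-e)(1+\frac e2) = 0$. Hence $e = d$, and $H$ is standard.
\end{proof}

\subsection{Families of faces}

Let $\X$ be a smooth embedded $m$-dimensional manifold of rays in $\partial\Omega^*$. We represent rays by generators, and parametrize $\X$ locally by $a \mapsto \xi(a)$. For $y \in V$ put $\phi_y(a) = \langle\xi(a),y\rangle$. For $\xi = \xi(a)$ define
\[ N_\xi = \{y \,|\, \phi_y(a) = 0,\ \phi_y'(a) = 0\}, \quad H_\xi(y) = \tfrac12\phi_y''(a), \quad \Phi_\xi = \bar\Omega \cap \ker\xi. \]
Then $\dim N_\xi = n-m-1$. Since $\phi_y \geq 0$ for $y \in \bar\Omega$, we have
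\begin{equation} \label{face}
\Phi_\xi \subset \{y \in N_\xi \,|\, H_\xi(y) \succeq 0\}.
\end{equation}
Along a smooth curve $(a,y)$ with $y \in N_{\xi(a)}$, differentiation gives
\begin{equation} \label{tangent}
\phi_{\dot y}(a) = 0, \qquad \phi_{\dot y}'(a) + \phi_y''(a)\dot a = 0.
\end{equation}

\begin{definition}
We call $\X$ a {\sl full family} for $\Omega$ if, for every $\xi \in \X$, the face $\Phi_\xi$ spans $N_\xi$ and contains a point $y$ with $H_\xi(y) \succ 0$.
\end{definition}

In this case $H_\xi$ is positive definite on the whole relative interior $\Phi^\circ_\xi$.

\begin{lemma} \label{lem_exist}
If $\partial\Omega$ is a smooth hypersurface near some point, then $\Omega$ has a full family.
\end{lemma}

\begin{proof}
On a small open part of $\partial\Omega$ the Gauss map has constant rank $m$, and is a submersion onto a manifold $\X$ of rays. Its fiber over $\xi$ has dimension $n-1-m$ and lies in $\Phi_\xi$, so $\Phi_\xi$ spans $N_\xi$. Let $y$ lie in this fiber, and apply \eqref{tangent} to curves in $\partial\Omega$ through $y$. As $\dot y$ runs through $\ker\xi$, the covector $\phi'_{\dot y}(a)$ takes every value. Hence $\phi_y''(a)$ is invertible.
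\end{proof}

\begin{lemma} \label{lem_faces}
Let $\Omega$ be Einstein with $\kappa \neq 0$, let $\X$ be a full family, and let $\xi \in \X$.

i) Equality holds in \eqref{face}. The map $H_\xi$ is standard, with $r$ and $d$ determined by $n = r(1+\frac m2)$ and $m = d(r-1)$.

ii) Choose any decomposition $V^* = \R\xi \oplus T' \oplus N'$ such that $\R\xi \oplus T'$ is the tangent space of the cone over $\X$. Write $\X$ near $\xi$ as a graph $\xi+a+\eta(a)$, with $a \in T'$ and $\eta(a) \in N'$, and let $\eta_2$ be the quadratic part of $\eta$. Then the rays $\xi+a+\eta_2(a)$ form an open set of extreme rays of an irreducible symmetric cone of rank $r$.

iii) Every nonempty open subset of $\X$ spans $V^*$.
\end{lemma}

\begin{proof}
A decomposition as in ii) gives coordinates $(y,w,t) \in N_\xi \times \R^m \times \R$ on $V$ in which, with $H = H_\xi$,
\[ \langle\xi(a),(y,w,t)\rangle = t + 2a^Tw + a^TH(y)a + O(|a|^3|y|). \]
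Suppose first that the map $\xi' \mapsto \Phi_{\xi'}$ is continuous at $\xi$. Put $D_\mu(y,w,t) = (y,\mu w,\mu^2t)$. We claim that $D_\mu\Omega \to S = S(\Phi_\xi^\circ,H)$ as $\mu \to \infty$.

If $p_\mu \in \bar\Omega$ and $D_\mu p_\mu \to (y,w,t)$ along a sequence, then $p_\mu \to (y,0,0)$, so $y \in \Phi_\xi$. Also $\mu^2\langle\xi(a/\mu),p_\mu\rangle \geq 0$, so all functionals \eqref{paraboloid} are nonnegative at $(y,w,t)$. Hence $(y,w,t) \in \bar S$. Conversely, let $y \in \Phi_\xi$ and $a \in \R^m$. By continuity there are points $p_\mu \in \Phi_{\xi(a/\mu)}$ tending to $(y,0,0)$. The equations defining $N_{\xi(a/\mu)}$ show that
\[ D_\mu p_\mu \to (y,\,-H(y)a,\,a^TH(y)a). \]
Further, $\mu^{-2}D_\mu p$ tends to a positive multiple of $(0,0,1)$ for $p \in \Omega$. These limits generate $\bar S$ as a closed convex cone, which proves the claim. So $S$ is Einstein with constant $\kappa$, and Lemma \ref{lem_siegel} gives i) at $\xi$.

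The map $\xi' \mapsto \Phi_{\xi'}$ is upper semi-continuous. By Fort's theorem \cite{Fort}, its points of continuity are therefore dense. Now let $\xi$ be arbitrary. Any $y \in N_\xi$ with $H_\xi(y) \succ 0$ extends to a local smooth section $y(\xi') \in N_{\xi'}$ with $H_{\xi'}(y(\xi')) \succ 0$. This section lies in $\bar\Omega$ at the points of continuity, hence everywhere. Such points $y$ are dense in the right-hand side of \eqref{face}. So the map is also lower semi-continuous at $\xi$, and i) holds at every point.

The rays in ii) are those of \eqref{paraboloid}. They span $V^*$ and lie in the span of the germ of $\X$ at $\xi$. This proves ii) and iii).
\end{proof}

The next lemma carries smoothness from a cone to its dual. All maps $H_\xi$ are equivalent, so they become constant in suitable local smooth frames. Therefore
\[ \I = \{(\xi,y) \,|\, \xi \in \X,\ y \mbox{ an extreme ray of } \Phi_\xi\} \]
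is a smooth fiber bundle over $\X$. By (J1) it has dimension $2m-d$.

\begin{lemma} \label{lem_dual}
Assume the conditions of Lemma \ref{lem_faces}, and let $r \geq 3$. The projection $(\xi,y) \mapsto y$ of $\I$ has constant rank $m$. The kernel of its differential projects isomorphically onto $Z_y \subset T_\xi\X$. The image $\Y$ of a suitable small neighbourhood of any point of $\I$ is a full family for $\Omega^*$.
\end{lemma}

\begin{proof}
Consider a curve $(a,y)$ in $\I$, and put $Z = Z_y$ at the initial point. If $\dot y \in \R y$, then $\dot a \in Z$ by \eqref{tangent}. Conversely, let $\dot a \in Z$. Then $\dot y \in N_\xi$ by \eqref{tangent}. The form $\phi_y''(a)$ stays positive semi-definite along the curve, so its derivative $\phi''_{\dot y} + \phi_y'''(\dot a,\cdot,\cdot)$ vanishes on $Z \times Z$. The function $\phi_y$ is nonnegative and vanishes to second order along $Z$, so $\phi_y'''$ vanishes on $Z \times Z \times Z$. Hence $H_\xi(\dot y)$ vanishes on $Z \times Z$. By (J2), $\dot y$ is tangent to the fiber of $\I$ over $\xi$. Subtracting this vertical vector gives a vector in the kernel which projects to $\dot a$. Thus the kernel is isomorphic to $Z$, and the rank is $(2m-d)-(m-d) = m$.

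Locally the projection is thus a submersion onto an $m$-dimensional manifold $\Y$ of rays in $\partial\Omega$. Its fiber over $y$ is a submanifold $\X_y \subset \X$ with tangent spaces $Z_y$. It lies in the face of $\bar\Omega^*$ defined by $y$.

Let $y'$ annihilate $\X_y$, and fix $\xi = \xi(a) \in \X_y$. Then $\phi'_{y'}(a)$ lies in the $d$-dimensional annihilator of $Z$. If $\phi'_{y'}(a) = 0$, then $y' \in N_\xi$ and $H_\xi(y')$ vanishes on $Z \times Z$. By (J2) such $y'$ lie in a space of dimension $m-d+1$. So the annihilator of $\X_y$ has dimension at most $m+1$, and the face has the required dimension $n-m-1$.

It remains to find a functional in this face whose Hessian on $\Y$ is positive definite. Lift a curve in $\Y$ to a curve in $\I$ through $(\xi,y)$. Differentiating the first relation in \eqref{tangent} and using the second gives $\langle\xi,\ddot y\rangle = \phi_y''(a)[\dot a]$. If this is zero, then $\dot a \in Z$ and $\phi'_{\dot y}(a) = 0$. If that happens for all $\xi \in \X_y$, then differentiation along $\X_y$ gives $H_\xi(\dot y)Z = 0$, so $\dot y \in \R y$ by (J3). The positive semi-definite Hessians of the functionals $\xi \in \X_y$ therefore have no common kernel, and a finite sum of them is positive definite.
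\end{proof}

\subsection{Classification}

\begin{lemma} \label{lem_local}
Assume the conditions of Lemma \ref{lem_dual}. Then there is an irreducible symmetric cone $\Sigma \subset V$ of rank $r$ such that a nonempty open subset of $\E(\Sigma)$ is a full family for $\Omega^*$.
\end{lemma}

\begin{proof}
Fix $\xi \in \X$ and distinct extreme rays $x_0,y_0$ of $\Phi_\xi$. Let $\Y_1,\Y_2$ be the full families given by Lemma \ref{lem_dual} at $(\xi,x_0)$ and $(\xi,y_0)$. Since $\Omega^*$ is Einstein, Lemma \ref{lem_faces} applies to them. The fiber product $\I \times_\X \I$ has dimension $3m-2d$. Near $(\xi,x_0,y_0)$ it maps to $\Y_1 \times \Y_2$, and by (J4) the kernel of the differential has dimension $m-2d$. So this map is a submersion. Every pair $(x,y) \in \Y_1 \times \Y_2$ near $(x_0,y_0)$ therefore lies in a face $\Phi_{\xi'}$, where $\xi'$ is near $\xi$ and depends smoothly on the pair.

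By Lemma \ref{lem_faces} iii) we may fix $x \in \Y_1$ near $x_0$ with $\langle\xi,x\rangle > 0$. Write the tangent space at $x$ of the cone over $\Y_1$ as $\R x \oplus T'$, with $T' \subset \ker\xi$. Let $y$ run through the extreme rays of $\Phi_\xi$ near $y_0$. By (J4), applied in $\Phi_{\xi'}$, the smallest face $\Lambda_y$ of $\bar\Omega$ containing $x$ and $y$ is a Lorentz cone of dimension $d+2$. The functional $\xi$ supports it exactly along $y$. Its extreme rays other than $y$ are therefore
\begin{equation} \label{quadric}
x + w + q_y(w)\,y, \qquad w \in W_y,
\end{equation}
where $W_y \subset \ker\xi$ has dimension $d$ and $q_y$ is a positive definite quadratic form. For small $w$ these rays lie in $\Y_1$, so $W_y \subset T'$.

A ray \eqref{quadric} with $w \neq 0$ generates, together with $x$, the face $\Lambda_y$. It thus determines the ray $y = \Lambda_y \cap \ker\xi$, and then $w$. The pairs $(y,w)$ with small $w \neq 0$ form a manifold of dimension $(m-d)+d = m$, which \eqref{quadric} maps continuously and injectively into $\Y_1$. By invariance of domain, the image $O$ is open in $\Y_1$.

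The set $O$ spans $V$ by Lemma \ref{lem_faces} iii), and it lies in $\R x + T' + N_\xi$. Counting dimensions, we get $V = \R x \oplus T' \oplus N_\xi$. Write $\Y_1$ near $x$ as a graph $x+w+\eta(w)$ in this decomposition. By \eqref{quadric}, $\eta(w) = q_y(w)y$ for small $w \in W_y$, and so $\eta_2(w) = q_y(w)y$ on $W_y$. Thus $O$ lies in the graph of $\eta_2$, and Lemma \ref{lem_faces} ii) provides $\Sigma$.
\end{proof}

\begin{theorem} \label{th_einstein}
Let $M$ be a complete hyperbolic affine hypersphere with asymptotic cone $\Omega$. Suppose that $\partial\Omega$ or $\partial\Omega^*$ is a smooth hypersurface near at least one point. Then the affine metric of $M$ is Einstein if and only if $\Omega$ is an orthant or an irreducible symmetric cone. In this case the cubic form of $M$ is parallel.
\end{theorem}

\begin{proof}
The hypersphere of the orthant is flat, and that of an irreducible symmetric cone is an irreducible symmetric space. Both are Einstein, and both have parallel cubic form \cite{HLV11,H12}.

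Conversely, let $\Omega$ be Einstein. By duality we may assume that $\partial\Omega$ has a smooth part, and by Lemma \ref{lem_extreme} that $\kappa \neq 0$. Lemma \ref{lem_exist} gives a full family, and Lemma \ref{lem_faces} gives the number $r \geq 2$. If $r = 2$, then the limit cone $S$ in the proof of that lemma is a Lorentz cone. Then so is $\Omega$, by Lemma \ref{lem_extreme}.

Let $r \geq 3$, and take $O \subset \E(\Sigma)$ from Lemma \ref{lem_local}. By Lemma \ref{lem_faces} i), the face of $\bar\Omega^*$ defined by $x \in O$ is determined by the germ of $O$ at $x$. The same formula describes the face of $\bar\Sigma^*$ defined by $x$, as is seen from the realization of $\Sigma^*$ as a Siegel cone. So the two faces coincide. By Lemma \ref{lem_dual}, applied to $\Omega^*$, every hyperplane of $\mathbb FP^{r-1}$ which meets $O$ has a neighbourhood in $\E(\Sigma^*)$ which is a full family for $\Omega$.

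Now repeat this argument with the cones and their duals exchanged. Every point of $\mathbb FP^{r-1}$ lies on a hyperplane which meets $O$. Hence every point has a neighbourhood in $\E(\Sigma)$ which is a full family for $\Omega^*$. One more repetition covers all hyperplanes. In particular, $\E(\Sigma) \subset \bar\Omega$ and $\E(\Sigma^*) \subset \bar\Omega^*$. Thus $\Sigma \subset \Omega$ and $\Sigma^* \subset \Omega^*$, which gives $\Omega = \Sigma$.
\end{proof}

\section{Hyperspheres with constant scalar curvature} \label{sec_scalar}

The notation of this section is independent of that of Sections \ref{sec_Jordan} and \ref{sec_einstein}.

\subsection{Cones defined by complex subspaces}

Let $U \subset \C^m$ be a complex subspace of dimension $k$, and let $W = U^\perp$ and $l = m-k$. Real inner products are denoted by $\langle\cdot,\cdot\rangle$. Products and powers of vectors are taken coordinate-wise. For $v \in U$ and $a \in W$, the vector $\bar va$ has coordinate sum zero. Let $Z$ be a real Euclidean space of dimension $j \geq 2m-2$ which contains $\{z \in \C^m \,|\, \sum z_i = 0\}$. Let $V$ be the space of points
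\[ p = (s,x,t,v,w,z) \in \R \times \R^m \times \R \times U \times W \times Z, \]
so that $n = 3m+j+2$. For $c \in U$, $a \in W$ and $b \in Z$, define linear functions of $p$ by
\begin{align*}
\ell_{i,c}(p) &= x_i + 2\,\mathrm{Re}(v_i\bar c_i) + s|c_i|^2, \\
q_p(a,b) &= t + 2\langle w,a\rangle + 2\langle z,b\rangle + h_p(a,b), \\
h_p(a,b) &= \textstyle\sum_i x_i|a_i|^2 + 2\langle\bar va,b\rangle + s|b|^2.
\end{align*}
For $s > 0$ put $\rho_i = x_i - |v_i|^2/s$. Then
\begin{equation} \label{squares}
\ell_{i,c} = \rho_i + s|c_i+v_i/s|^2, \qquad h_p(a,b) = \textstyle\sum_i\rho_i|a_i|^2 + s|b+\bar va/s|^2.
\end{equation}
If all $\rho_i$ are positive, then $q_p$ has a unique minimizer $(a_p,b_p)$, and we denote its minimum by $\tau$. The functions $\rho_i$ and $\tau$ are minima of linear functions, hence concave. So
\[ \Omega_U = \{p \,|\, s > 0,\ \rho_1,\dots,\rho_m > 0,\ \tau > 0\} \]
is an open convex cone. Its closure is given by $s \geq 0$, $\ell_{i,c} \geq 0$ and $q_p \geq 0$, and contains no line. Put
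\[ \alpha = 1+k+\tfrac j2, \qquad \beta = 1+l+\tfrac j2, \qquad \omega = s^\alpha\tau^\beta\prod_i\rho_i^2, \qquad F = -\log\omega. \]
The function $\omega$ is homogeneous of degree $\alpha+\beta+2m = n$.

\begin{lemma} \label{lem_group}
There is a group of linear automorphisms $L$ of $\Omega_U$ which preserve $\rho$, multiply $s$ by constants, and satisfy $\omega \circ L = |\det L|\,\omega$, such that every orbit contains a point $p_\rho = (1,\rho,1,0,0,0)$.
\end{lemma}

\begin{proof}
For $c \in U$ define $p \mapsto p'$ by $s' = s$, $v' = v+sc$, $x_i' = \ell_{i,c}(p)$ and $q_{p'}(a,b) = q_p(a,b+\bar ca)$. For $(a_0,b_0) \in W \times Z$ define $p \mapsto p'$ by keeping $s,x,v$ and setting $q_{p'}(a,b) = q_p(a+a_0,b+b_0)$. These maps are unipotent and preserve $s,\rho,\tau$. The first kind moves $v$ to zero, and the second then moves $(w,z)$ to zero. The scalings $(s,v,z) \mapsto (\mu^2s,\mu v,\mu z)$ and $(t,w,z) \mapsto (\mu^2t,\mu w,\mu z)$ have determinants $\mu^{2\alpha}$ and $\mu^{2\beta}$. They multiply $s$ and $\tau$, respectively, by $\mu^2$, and preserve the other factors of $\omega$.
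\end{proof}

For positive $y \in \R^m$ let $A(y)$ and $B(y)$ be the complex determinants of the Hermitian form $\sum y_i|c_i|^2$ on $U$ and on $W$, in orthonormal bases. Let $p_I$ be the Pl\"ucker coordinates of $U$. The Cauchy--Binet formula and Jacobi's formula for complementary minors give
\begin{equation} \label{jacobi}
A(y) = \sum_{|I|=k}|p_I|^2\prod_{i \in I}y_i, \qquad B(y) = A(y^{-1})\prod_iy_i.
\end{equation}

\subsection{The characteristic function}

The {\sl characteristic function} of a regular cone $\Omega$ is $\varphi_\Omega(p) = \int_{\Omega^*}e^{-\langle p^*,p\rangle}dp^*$. It tends to $+\infty$ at $\partial\Omega$, and the {\sl duality map} $-(\log\varphi_\Omega)'$ is a diffeomorphism from $\Omega$ onto $\Omega^*$ \cite{Vinberg}.

\begin{lemma} \label{lem_dualcone}
The formula
\begin{equation} \label{dualpar}
\langle p^*,p\rangle = \sigma s + \textstyle\sum_i y_i\ell_{i,c}(p) + \theta q_p(a,b),
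\end{equation}
with $\sigma,y_i,\theta > 0$ and $(c,a,b) \in U \times W \times Z$, parametrizes $\Omega_U^*$ bijectively. Its Jacobian is $const\cdot\theta^{2l+j}A(y)^2$.
\end{lemma}

\begin{proof}
The coefficients of $t$, $(w,z)$, $x$, $v$, $s$ determine in turn $\theta$, $(a,b)$, $y$, $c$, $\sigma$. This triangular structure gives injectivity and the Jacobian. The image is open and consists of functionals which are positive on $\Omega_U$, so it lies in $\Omega_U^*$.

Let $p^* \in \Omega_U^*$. Its coefficient $\theta$ of $t$ is positive. Choose $(a,b)$ such that $\langle p^*,p\rangle - \theta q_p(a,b)$ depends only on $(s,x,v)$. Any $(s,x,v) \neq 0$ with $s \geq 0$ and all $\ell_{i,c} \geq 0$ extends to a point $p \in \bar\Omega_U$ with $q_p = h_p(\cdot-a,\cdot-b)$. So the difference is positive at all such $(s,x,v)$. In particular, its coefficients $y_i$ of $x_i$ are positive. We can then choose $c$ such that \eqref{dualpar} holds with a real $\sigma$. Evaluating at $s = 1$, $v = -c$, $x_i = |c_i|^2$ gives $\sigma > 0$.
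\end{proof}

\begin{lemma} \label{lem_char}
Put $\omega_* = \sigma^\alpha\theta^\beta\prod_iy_i^2$. The characteristic functions of $\Omega_U$ and $\Omega_U^*$ are constant multiples of $1/\omega$ and $1/\omega_*$. The two duality maps are mutually inverse.
\end{lemma}

\begin{proof}
With $c_p = -v/s$, relations \eqref{squares} and \eqref{dualpar} give
\[ \langle p^*,p\rangle = \sigma s + \theta\tau + \langle y,\rho\rangle + s\textstyle\sum_iy_i|(c-c_p)_i|^2 + \theta h_p(a-a_p,b-b_p). \]
The real determinant of $h_p$ is $s^jB(\rho)^2$. The Gaussian integral over $(c,a,b)$ therefore contributes the factor $const\cdot s^{1-\alpha}\theta^{1-\beta}A(y)^{-1}B(\rho)^{-1}$. Since $A$ has degree at most one in each variable, we have $\int e^{-\langle y,\rho\rangle}A(y)\,dy = A(\rho^{-1})\prod\rho_i^{-1}$. Hence
\begin{align*}
\varphi_{\Omega_U}(p) &= const\cdot\frac{s^{1-\alpha}}{B(\rho)}\int e^{-\sigma s-\theta\tau-\langle y,\rho\rangle}\,\theta^{\beta-1}A(y)\,d\sigma\,d\theta\,dy \\
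&= const\cdot\frac{A(\rho^{-1})}{s^\alpha\tau^\beta B(\rho)\prod\rho_i},
\end{align*}
which equals $const/\omega$ by \eqref{jacobi}.

On $\Omega_U$ use the coordinates $(s,\rho,\tau,c_p,a_p,b_p)$, with Jacobian $s^{2k+j}B(\rho)^2$. The same Gaussian integral, now taken over $(c_p,a_p,b_p)$, gives
\[ \varphi_{\Omega_U^*}(p^*) = const\cdot\frac{\theta^{1-\beta}}{A(y)}\int e^{-\sigma s-\theta\tau-\langle y,\rho\rangle}\,s^{\alpha-1}B(\rho)\,ds\,d\tau\,d\rho = \frac{const}{\omega_*}. \]

The differentials of the minima $\rho_i$ and $\tau$ are the minimizing linear functions. So $-F'(p)$ has the form \eqref{dualpar} with $\sigma = \alpha/s$, $y_i = 2/\rho_i$ and $\theta = \beta/\tau$. Thus $\omega(p)\,\omega_*(-F'(p))$ is constant. Since $\langle-F'(p),p\rangle = n$, the function $-\log\omega_*$ differs by a constant from the Legendre transform $\sup_p(-\langle p^*,p\rangle-F(p))$. This proves the last assertion.
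\end{proof}

\subsection{The cubic form}

Let $P$ and $Q$ be the orthogonal projectors of $\C^m$ onto $\rho^{-1/2}U$ and $\rho^{1/2}W$. These subspaces are orthogonal complements of each other, so $P+Q = I$.

\begin{lemma} \label{lem_cubic}
Up to an additive constant, $F$ is the canonical potential of $\Omega_U$, and
\begin{equation} \label{normK}
|K|^2 = \frac{5m}4 + 3 - \frac1{2\alpha} - \frac1{2\beta}.
\end{equation}
At $p_\rho$ the Ricci endomorphism of $g$ preserves $Z$. Its trace on $Z$ is $\frac j{2\alpha}+\frac j{2\beta}-j+\frac12\sum_iP_{ii}Q_{ii}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_group} it suffices to compute at $p_\rho$. Write a tangent vector as $u = (\lambda,\rho X,\mu,v,w,z)$. Put $\hat v = \rho^{-1/2}v$. Define $\hat w \in \rho^{1/2}W$ by $\langle w,a\rangle = \langle\hat w,\rho^{1/2}a\rangle$ for all $a \in W$. Minimizing $q_p$ over $b$ gives the general formula
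\[ \tau = t - \frac{|z|^2}s + \min_{a \in W}\Big(\sum_i\rho_i|a_i|^2 + 2\langle w,a\rangle - \frac2s\langle z,\bar va\rangle\Big). \]
At $p_\rho+u$ the minimizer is $a = -\rho^{-1/2}\hat w + O(|u|^2)$. Up to terms of fourth order we therefore have
\begin{align*}
\rho_i(p_\rho+u)/\rho_i &= 1 + X_i - |\hat v_i|^2 + \lambda|\hat v_i|^2, \\
\tau(p_\rho+u) &= 1 + \mu - |z|^2 - |\hat w|^2 + \lambda|z|^2 + \textstyle\sum_iX_i|\hat w_i|^2 + 2\langle z,\bar{\hat v}\hat w\rangle.
\end{align*}
Expanding the logarithms, we obtain
\begin{align*}
g(u,u) ={}& \alpha\lambda^2 + 2|X|^2 + \beta\mu^2 + 4|\hat v|^2 + 2\beta|\hat w|^2 + 2\beta|z|^2, \\
g(K(u,u),u) ={}& \alpha\lambda^3 + 2\textstyle\sum_iX_i^3 + \beta\mu^3 + 6\sum_i(\lambda+X_i)|\hat v_i|^2 \\
&+ 3\beta\textstyle\sum_i(\mu+X_i)|\hat w_i|^2 + 3\beta(\lambda+\mu)|z|^2 + 6\beta\langle z,\bar{\hat v}\hat w\rangle.
\end{align*}
So $F'' \succ 0$, and in the original coordinates \eqref{jacobi} gives
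\[ \det F'' = const\cdot\frac{A(\rho^{-1})^2}{B(\rho)^2\prod\rho_i^2} = const\cdot\prod\rho_i^{-4} = const\cdot e^{2F}. \]
By Lemma \ref{lem_char}, $F \to +\infty$ at the boundary. This proves the first assertion.

Let $D$ be the space of the variables $(\lambda,X,\mu)$. Take $g$-orthonormal bases of $D,U,W,Z$. The table lists the nonzero blocks of $K$, the sum of the squares of their components, and the number of orders in which their arguments occur.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|}
\hline
block & sum of squares & orders \\ \hline\hline
$DDD$ & $\frac1\alpha+\frac m2+\frac1\beta$ & 1 \\ \hline
$DUU$ & $\frac k{2\alpha}+\frac14\sum_iP_{ii}^2$ & 3 \\ \hline
$DWW$ & $\frac l{2\beta}+\frac14\sum_iQ_{ii}^2$ & 3 \\ \hline
$DZZ$ & $\frac j{4\alpha}+\frac j{4\beta}$ & 3 \\ \hline
$UWZ$ & $\frac14\sum_iP_{ii}Q_{ii}$ & 6 \\ \hline
\end{tabular}
\end{center}
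Indeed, for $u \in D$ the operator $K_u$ acts on $D$, $\hat v$, $\hat w$, $z$ as
\[ \diag(\lambda,X,\mu), \quad \tfrac12P(\lambda+\diag X)P, \quad \tfrac12Q(\mu+\diag X)Q, \quad \tfrac12(\lambda+\mu). \]
This gives the first four rows, since real traces are twice the complex ones. The components in the last row are $\frac14\langle z,\bar{\hat v}\hat w\rangle$, where $\hat v,\hat w,z$ run through real Euclidean orthonormal bases. Their squares add up to $\frac1{16}\sum_i2P_{ii}\cdot2Q_{ii}$.

The terms of $|K|^2$ which involve $P$ and $Q$ thus combine to
\[ \tfrac34\textstyle\sum_i(P_{ii}+Q_{ii})^2 = \tfrac34m, \]
and \eqref{normK} follows. The sign changes of $(v,z)$ and of $(w,z)$ are isometries fixing $p_\rho$, and $Z$ is their common $(-1)$-eigenspace. So the Ricci endomorphism preserves $Z$. By Lemma \ref{lem_Ric}, its trace on $Z$ is twice the sum of the last two rows, minus $j$.
\end{proof}

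\subsection{Examples}

\begin{theorem} \label{th_scalar}
Let $M$ be a level surface of $\omega$ in $\Omega_U$.

i) $M$ is a complete hyperbolic affine hypersphere with constant Pick invariant, contained in an algebraic hypersurface.

ii) $M$ is a level surface of the characteristic function of $\Omega_U$. The duality maps of $\Omega_U$ and $\Omega_U^*$ are mutually inverse.

iii) If $U$ is not a coordinate subspace, then there is no nonempty open subset of $M$ on which all Ricci eigenvalues are constant. In particular, $\Omega_U$ is not homogeneous, and $M$ is not locally homogeneous even as a Riemannian manifold.

iv) If $0 < k < m$ and all $p_I$ are nonzero, then $\Omega_U$ is not a product of cones, and the orbits of its automorphism group have codimension $m-1$.

Cones as in iv) exist in every dimension $n \geq 10$. For every $n \geq 20$ uncountably many of them are pairwise non-isomorphic.
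\end{theorem}

\begin{proof}
Items i) and ii) follow from Theorem \ref{th_CY} and Lemmas \ref{lem_Ric}, \ref{lem_char} and \ref{lem_cubic}, because $\omega^2$ is a rational function.

The rational function $\sum_iP_{ii}Q_{ii} = \sum_{i \neq i'}|P_{ii'}|^2$ of $\rho$ is positive if $U$ is not a coordinate subspace. For $\rho_i = \varepsilon^i$ and $\varepsilon \to 0$, the subspace $\rho^{-1/2}U$ tends to a coordinate subspace, so the function tends to zero. It is therefore not constant on any open set. If the Ricci eigenvalues were constant on an open set, then the trace in Lemma \ref{lem_cubic} would take only finitely many values there. This proves iii).

Assume the conditions of iv). Then $h_p$ stays positive definite when a single $\rho_i$ vanishes. So each functional $\ell_{i,c}$, like each functional $p \mapsto q_p(a,b)$, supports $\Omega_U$ at a smooth boundary point. If $\Omega_U$ were a product of cones in $V_1$ and $V_2$, then each of these $m+1$ connected families would lie in $V_1^*$ or in $V_2^*$. But the span of each family contains $s$, and together they span $V^*$. Hence $\Omega_U$ is not a product.

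Let $L: \Omega_U \to \Omega_{U'}$ be an isomorphism between two such cones with the same $m,k,j$. By Lemma \ref{lem_char} it preserves $\omega$ up to a factor. In terms of the irreducible quadrics $f_i = s\rho_i$ we have $\omega^2 = s^{2\alpha-4m}\tau^{2\beta}\prod f_i^4$, where $2\beta \geq 6$. So the $f_i$ are exactly the nonlinear irreducible polynomials whose multiplicity in $\omega^2$ is not divisible by $2\beta$. Hence $L$ permutes them up to constant factors. It therefore acts on the ray of $\rho$ by permuting and rescaling the coordinates. The expansion in the proof of Lemma \ref{lem_cubic} gives
\[ \tr_g(\log f_i)'' = -\tfrac1\alpha - \tfrac12 - P_{ii}, \]
so $L$ also permutes the functions $P_{ii}$. Now $P_{ii} = y_i\,\partial_i\log A(y)$ at $y = \rho^{-1}$. Thus the corresponding permutation and rescaling of $y$ takes the polynomial $A$ of $U$ to a multiple of that of $U'$.

If $U = U'$ and the permutation is trivial, then by \eqref{jacobi} all scaling factors are equal. So a subgroup of finite index of the automorphism group preserves the $m-1$ ratios $\rho_i/\rho_m$. By Lemma \ref{lem_group} and homothety, it is transitive on their common level sets. This proves iv).

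The choice $m = 2$, $k = 1$, $j = n-8$ gives every $n \geq 10$. The choice $m = 4$, $k = 2$, $j = n-14$ gives every $n \geq 20$. In the second case the ratio $|p_{13}p_{24}|/|p_{14}p_{23}|$ takes uncountably many values, and by the above only finitely many on each isomorphism class.
\end{proof}

For the smallest example take $m = j = 2$ and $U = \C\cdot(1,1)$. Then $W = Z = \C\cdot(1,-1)$, and $q_p$ is given by a Hermitian $3 \times 3$ matrix with diagonal $(s,\frac{x_1+x_2}2,t)$. With $\delta = \frac{x_1-x_2}2$ we have $s = \Delta_1$, $\rho_{1,2} = \Delta_2/\Delta_1 \pm \delta$, $\tau = \Delta_3/\Delta_2$ and $\alpha = \beta = 3$. The equation $\omega = 1$ becomes \eqref{ten}. By \eqref{normK}, this 9-dimensional hypersphere has $\scal_h = -\frac{145}3$ and $J = \frac{71}{216}$ when scaled to affine mean curvature $-1$.

\end{document}
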